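\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{The Asymptotic Weight Distribution of Grassmann Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth of the cumulative weight distribution of the Grassmann code $C(\ell,m)$ at all constant multiples of its minimum distance $q^\delta$. We give explicit thresholds $\tau(j,c)$ such that, for $\tau(j,c)\le w<\tau(j,c+1)$ and $j<\ell\le m/2$, the number of codewords of weight at most $wq^\delta$ is $q^{\,c\binom{m-\ell}{j}+O(\ell m^{j-1})}$. The implied constant is independent of $\ell$ and $m$. The exponent is thus found asymptotically when $\ell=o(m)$, and up to a constant factor for every $\ell$. For fixed $\ell$ we also treat all weights whose relative distance below the average is $q^{-o(m)}$. As applications, we obtain asymptotic values of the higher weights $d_r$ for $r$ of the order of $m^j$, for every $j\ge2$, and a quasi-polynomial bound on the list size at every relative radius below $1-1/q$.
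\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\Fq$ and a vector space $V$ of dimension $m$ over it. Evaluating the alternating $\ell$-linear forms on $V$ at a chosen basis of each $\ell$-dimensional subspace gives the Grassmann code $C(\ell,m)$. Its length $n$ is the number of these subspaces and its dimension is $\binom m\ell$. Since $C(\ell,m)$ and $C(m-\ell,m)$ are equivalent, we take $\ell\le m/2$. Ryan \cite{Ryan} introduced these codes for $q=2$. Nogin \cite{Nogin1} showed for all $q$ that the minimum distance is $q^\delta$, where $\delta=\ell(m-\ell)$, and that the decomposable forms are the words of that weight.

The weight distribution is known for $C(2,m)$ \cite{Nogin1}, for $C(3,6)$ \cite{Nogin2} and for $C(3,7)$ \cite{KP}. These computations rest on a list of the orbits of $GL(V)$ on forms, and no such list is available in general. For arbitrary $\ell$ and $m$, progress has been made one weight at a time. Datta and Dutta \cite{DD} proved that the second weight is $(1+q^{-2})q^\delta$. Khaneja and Singh \cite{KS} then classified and counted the words of this weight, and presented this as a first step towards the weight enumerator. The situation for the higher weights $d_r$ is similar. The first $m-\ell+1$ of them are in \cite{Nogin1}, and we refer to \cite{HJR,GPP,GJPP} for the last ones and for the case $\ell=2$.

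In this paper, we treat all weights at once, on a logarithmic scale. Let
$$
N(w)=\bigl|\{f\in C(\ell,m):\wt(f)\le wq^\delta\}\bigr|,
$$
and put
$$
\omega_d=\prod_{i=2}^{d}\frac1{1-q^{-i}},\qquad \tau(j,c)=\omega_{j+1}\bigl(1-q^{-c(j+1)}\bigr).
$$
Every weight of $C(\ell,m)$ is at most $\omega_\ell q^\delta$, and the average weight is at least $(1-q^{-(m-\ell)})\omega_\ell q^\delta$. The range of interest is therefore $1\le w<\omega_\ell$. The numbers $\tau(j,1)<\tau(j,2)<\cdots$ start at $\omega_j$ and converge to $\omega_{j+1}$. Hence every $w$ in this range falls under exactly one case of our main theorem.

\begin{theorem}\label{thm:main}
Let $j\ge2$ and $c\ge1$ be integers and let $\tau(j,c)\le w<\tau(j,c+1)$. There is a constant $K$, depending only on $q$ and $w$, such that
$$
c\binom{m-\ell}{j}-Km^{j-1}\ \le\ \log_qN(w)\ \le\ c\binom{m-\ell}{j}+K\ell m^{j-1}
$$
whenever $j<\ell\le m/2$. If instead $1\le w<\omega_2$, then $\delta\le\log_qN(w)\le K\delta$ whenever $3\le\ell\le m/2$, again with $K$ depending only on $q$ and $w$.
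\end{theorem}

So $\log_qN(w)\sim c\,m^j/j!$ as $m\to\infty$ with $\ell=o(m)$, and $\log_qN(w)$ has the exact order $m^j$ for all $\ell$. This includes $\ell=\lfloor m/2\rfloor$, where the dimension of the code is exponential in $m$. The two weights known for all $\ell$ and $m$ both lie below the first threshold $\omega_2q^\delta$.

For fixed $\ell$ we can let the weight approach the average.

\begin{theorem}\label{thm:moderate}
Let $3\le\ell\le m/2$ and $0\le s\le m$. Then
$$
\log_qN\bigl((1-q^{-s})\,\omega_\ell\bigr)=\frac s\ell\binom m{\ell-1}+O\bigl(m^{\ell-1}+s^2m^{\ell-2}\bigr),
$$
where the implied constant depends only on $\ell$.
\end{theorem}

The first term dominates as soon as $s\to\infty$ and $s=o(m)$. From Theorem \ref{thm:main} we also deduce the limit of $d_r/q^\delta$ for $r\sim\lambda\binom mj$ and $\ell=o(m)$, and a bound on the list size (Corollaries \ref{cor:ghw} and \ref{cor:list}).

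The closest earlier results concern Reed--Muller codes. Kaufman, Lovett and Porat \cite{KLP} found the order of magnitude of the logarithm of the cumulative weight distribution in fixed degree. Their work was extended in \cite{ASW,SS,BL}, and those bounds grow with the degree. For multilinear forms of fixed degree, large bias implies small partition rank, even with linear bounds \cite{CY}. Such a statement cannot hold uniformly in the degree, because the determinant has bias bounded away from zero and unbounded partition rank \cite{LM}. Our proof uses no structure theorem of this kind. From that subject we need only an elementary inequality of Lovett \cite{Lovett}.

The plan of the proof is the following. We find a sub-Grassmannian of bounded size that already accounts for almost all of the normalized weight of a codeword. Two light codewords that agree on it can differ further only in a very restricted way. As a result, their coefficients of order greater than $j$ are determined by those of order at most $j$. A similar determination of high coordinates by low ones was used by Draisma and Eggermont \cite{DE} for Pl\"ucker varieties. There it comes from polynomial equations, while here it comes from inequalities between weights.

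Section 2 fixes the notation and proves the lower bounds. In Section 3 we define the defect of a space of forms and show that differences of light codewords have small defect. Section 4 shows that certain spaces cannot have small defect. The two theorems are proved in Section 5 and applied in Section 6.

\section{Preliminaries}

Throughout, $t=1/q$ and $\pi_d=\prod_{i=1}^d(1-t^i)$. Thus $\omega_d=(1-t)/\pi_d$ for $d\ge1$. We use the bounds $\pi_d>1/4$ and $1\le\omega_d<2$ without comment. All random choices are uniform and independent, and $\chi$ is a fixed nontrivial additive character of $\Fq$.

A \emph{$d$-form} is an alternating $d$-linear form, and a $0$-form is a scalar. If $f$ is a $d$-form on a space $V$ of dimension $m$, then $\wt(f)$ is the number of $d$-dimensional subspaces on which $f$ is nonzero. Its \emph{normalized weight} is
$$
\omega(f)=q^{-d(m-d)}\wt(f).
$$
For $u\in V^i$, we write $\iota_uf=f(u,\cdot)$ for the contraction, which is a $(d-i)$-form. A tuple $v\in V^{d-1}$ is \emph{singular} for $f$ if $\iota_vf=0$. For $d\ge1$ the \emph{bias} of $f$ is
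$$
\beta(f)=\EE_{v\in V^d}\,\chi(f(v))=\Pr_{v\in V^{d-1}}[v\text{ is singular for }f].
$$
Each $d$-dimensional subspace has $q^{d^2}\pi_d$ bases, so
\begin{equation}\label{eq:omega}
\Pr_{v\in V^d}[f(v)\ne0]=\pi_d\,\omega(f),\qquad \omega(f)=\omega_d\,(1-\beta(f)).
\end{equation}
In particular $\omega(f)\le\omega_d$, and $\omega(f)$ is unchanged when $f$ is pulled back along a surjective linear map. We often regard a form on a direct summand of $V$ as a form on $V$ in this way. If $x$ is a new coordinate, a direct count gives
\begin{equation}\label{eq:cone}
\omega(x\wedge f)=\omega(f).
\end{equation}

Let $X\subseteq Y\subseteq V$ with $\dim X\le d\le\dim Y$. Contracting $f$ with a basis of $X$ gives a form on $Y/X$, which we call a \emph{minor} of $f$. There is a \emph{dual} $(m-d)$-form $f^*$ on $V^*$ that vanishes on $L^\perp$ exactly when $f$ vanishes on $L$. In coordinates it is obtained, up to signs, by complementing the index set of each monomial. Duality preserves $\omega$, and it takes the minor on $Y/X$ to the minor on $X^\perp/Y^\perp$.

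Part (i) of the next lemma is \cite[Lemma 2.1]{Lovett}, stated for alternating forms.

\begin{lemma}\label{lem:lovett}
Let $f$ be a $d$-form on $V$, with $d\ge1$.
\begin{enumerate}
\item[(i)] If $F:V^d\to\Fq$ is affine in each argument and its $d$-linear part is $f$, then $|\EE_v\,\chi(F(v))|\le\beta(f)$.
\item[(ii)] If $d\ge2$ and $H_1,\dots,H_d$ are subspaces of $V$, then
$$
\Bigl|\EE_v\,\chi(f(v))\prod_i\one_{v_i\in H_i}\Bigr|\le\beta(f).
$$
\end{enumerate}
\end{lemma}

Part (ii) follows from (i), since $\one_{v_i\in H_i}$ is the average of $\chi(\lambda(v_i))$ over the linear forms $\lambda$ that vanish on $H_i$.

\begin{lemma}\label{lem:minor}
Let $f$ be a $d$-form. Every minor and every contraction of $f$ has normalized weight at most $\omega(f)$. If $f\ne0$, then:
\begin{enumerate}
\item[(i)] $f$ is nonzero on more than a quarter of the tuples in $V^d$, and on more than a quarter of the $d$-dimensional subspaces;
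\item[(ii)] for $0\le p\le d$ and random $u\in V^{d-p}$, we have $\Pr[\iota_uf=0]\le t^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=Y\oplus Y'$. Fixing the $Y'$-components of the arguments and applying Lemma \ref{lem:lovett}(i) gives $\beta(f)\le\beta(f|_Y)$. Hence $\omega(f|_Y)\le\omega(f)$. The statement for contractions is the dual one, and a minor is obtained by combining the two operations.

If $f$ is nonzero on $L$, then $\omega(f)\ge\omega(f|_L)=1$, and (i) follows from \eqref{eq:omega}. Next,
$$
\pi_d\,\omega(f)=\EE_u\,\pi_p\,\omega(\iota_uf)\le\Pr[\iota_uf\ne0]\,\pi_p\,\omega(f).
$$
Since $\pi_d/\pi_p\ge1-t^p$, this proves (ii).
\end{proof}

All our lower bounds for $N(w)$ with $w\ge\omega_2$ come from the following subcodes.

\begin{lemma}\label{lem:lower}
Let $1\le j<\ell$, $M=m-\ell+j+1$ and $0\le c\le M$. Then $C(\ell,m)$ has a subcode of dimension at least $c\binom{M-c}{j}$ in which every word has weight at most $\tau(j,c)q^\delta$.
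\end{lemma}

\begin{proof}
Fix a subspace $H$ of codimension $c$ in $\Fq^M$. The $(j+1)$-forms $\varphi$ that vanish on $H$ make up a space of dimension $\sum_{i=1}^c\binom{M-i}{j}$. Lemma \ref{lem:lovett}(ii) with all $H_i=H$ gives $\beta(\varphi)\ge t^{c(j+1)}$, that is, $\omega(\varphi)\le\tau(j,c)$. Now multiply $\varphi$ by $\ell-j-1$ new coordinates and use \eqref{eq:cone}.
\end{proof}

We next show that a small minor usually carries almost all of the normalized weight.

\begin{lemma}\label{lem:base}
Let $1\le h\le m-\ell$ and $b=\min(\ell,h)$. Fix $X\subseteq Y\subseteq V$ with $\dim X=\ell-b$ and $\dim Y=\ell+h$, and write $f^0$ for the minor of an $\ell$-form $f$ on $Y/X$. Then at least half of the $\ell$-forms with $\omega(f)\le w$ satisfy $\omega(f)-\omega(f^0)\le16t^h$.
\end{lemma}

\begin{proof}
Let $\sigma(x,y)$ be $q^{-xy}$ times the number of $x$-dimensional subspaces of $\Fq^{x+y}$. It equals $\sum_\mu t^{|\mu|}$, summed over the partitions in an $x\times y$ rectangle. Suppose that $f$ is nonzero on a proportion $\theta$ of the Grassmannian. Then $\omega(f)=\theta\sigma(\ell,m-\ell)$, and the average of $\omega(f^0)$ over the $GL(V)$-orbit of $f$ is $\theta\sigma(b,h)$.

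The difference is at most the sum of $t^{|\mu|}$ over the partitions with a row or a column longer than $h$. The sum over all partitions is at most $4$, so this is at most $2\cdot4t^{h+1}/(1-t)\le8t^h$. As $\omega(f)-\omega(f^0)\ge0$, Markov's inequality finishes the proof.
\end{proof}

The last lemma of this section is a variant of the usual footprint argument. Fix coordinates $x_1>\dots>x_m$ and order the exterior monomials lexicographically.

\begin{lemma}\label{lem:leading}
Let $E$ be a set of nonzero forms and let $v$ be a random tuple of vectors of a given length. The probability that all members of $E$ vanish on $\langle v\rangle$ is at most the probability that all their leading monomials do.
\end{lemma}

\begin{proof}
Replace every member of $E$ that involves $x_1$ by the sum of its terms that contain $x_1$, and keep the other members. Fix all coordinates of the entries of $v$ except the first ones. The old vanishing conditions are then affine equations in the first coordinates. Their solution set is empty or is a translate of the solution set of the new conditions. So the probability does not decrease. Repeating this with $x_2,\dots,x_m$ turns each form into its leading term.
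\end{proof}

\section{The Defect of a Space of Forms}

For a linear space $E$ of $p$-forms and $u\in V^p$, we write $E(u)\ne0$ if some member of $E$ is nonzero at $u$. We write $\iota E$ for the span of the contractions $\iota_yg$ with $y\in V$ and $g\in E$, and $\iota^aE$ for the $a$-fold iterate. A single form stands for its span.

\begin{definition}
Let $f$ be a $d$-form and $E$ a space of $(d-k)$-forms, where $1\le k\le d$. We call $k$ the \emph{codegree} of $E$. The \emph{defect} of $E$ with respect to $f$ is
\begin{align*}
\Delta_f(E)&=\EE_{u\in V^{d-k}}\,\one_{E(u)\ne0}\,\beta(\iota_uf)\\
&=\Pr_{v\in V^{d-1}}[v\text{ is singular for }f\text{ and }E(v_1,\dots,v_{d-k})\ne0].
\end{align*}
\end{definition}

The defect is monotone and subadditive in $E$. For $i\le d-k$ it satisfies
\begin{equation}\label{eq:average}
\Delta_f(E)=\EE_{u\in V^i}\,\Delta_{\iota_uf}(\iota_uE).
\end{equation}

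\begin{lemma}\label{lem:spread}
The probability that $v\in V^{d-1}$ is singular for $f$ and $E$ does not vanish on $\langle v\rangle$ is at most $4\Delta_f(E)$.
\end{lemma}

\begin{proof}
Replace $v$ by $vP$, where $P\in GL_{d-1}(\Fq)$ is random. This changes neither the distribution of $v$ nor its singularity. If $g\in E$ is nonzero on $\langle v\rangle$, then its pullback to $\Fq^{d-1}$ along $v$ is nonzero. By Lemma \ref{lem:minor}(i), $g$ is nonzero at the first $d-k$ entries of $vP$ with probability more than $1/4$.
\end{proof}

The next lemma explains why the defect is relevant. It concerns two extensions of one form that both add little weight.

\begin{lemma}\label{lem:column}
Let $V=V'\oplus\langle e_1,\dots,e_k\rangle$, with $k\ge1$, and let $x_1,\dots,x_k$ be the coordinates along $e_1,\dots,e_k$. Let $\psi,\psi'$ be $d$-forms on $V$ with
$$
\psi-\psi'=g\wedge x_1\wedge\dots\wedge x_k,
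$$
where $g$ is a $(d-k)$-form on $V'$. Let $\varphi$ be their common restriction to $V'$. If $\omega(\psi)$ and $\omega(\psi')$ are at most $\omega(\varphi)+\eta$, then $\Delta_\varphi(g)\le14\eta$.
\end{lemma}

\begin{proof}
For $y\in\langle e_1,\dots,e_k\rangle^d$ put
$$
z(y)=\EE_{\lambda\in\Fq^\times}\,\EE_{v\in V'^d}\,\chi(\lambda\psi(v+y)),
$$
and define $z'(y)$ from $\psi'$ in the same way. The number $z(y)$ is real and depends only on $\Pr_v[\psi(v+y)=0]$, so it is invariant under the action of $GL_d(\Fq)$ on $y$. Its average is $\beta(\psi)$, and $z(y)\le\beta(\varphi)$ by Lemma \ref{lem:lovett}(i). The same holds for $z'$.

A random $y$ has rank $k$ with probability $\pi_d/\pi_{d-k}>1/4$, and it is then equivalent to $y_0=(0,\dots,0,e_1,\dots,e_k)$. By \eqref{eq:omega},
\begin{equation}\label{eq:col}
2\eta\ge2\beta(\varphi)-\beta(\psi)-\beta(\psi')\ge\tfrac14\bigl(2\beta(\varphi)-z(y_0)-z'(y_0)\bigr).
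\end{equation}

Let $u$ consist of the first $d-k$ entries of $v$. Then $\psi(v+y_0)-\psi'(v+y_0)=g(u)$. Averaging over the last $k$ entries and using Lemma \ref{lem:lovett}(i) again, we get
$$
z(y_0)+z'(y_0)\le\EE_u\,\beta(\iota_u\varphi)\,\EE_{\lambda\in\Fq^\times}\bigl|1+\chi(-\lambda g(u))\bigr|.
$$
If $g(u)\ne0$, the mean square of $|1+\chi(-\lambda g(u))|$ is $2-2/(q-1)$, so its mean is at most $\sqrt2$. Hence $z(y_0)+z'(y_0)\le2\beta(\varphi)-(2-\sqrt2)\Delta_\varphi(g)$. Together with \eqref{eq:col} this gives $\Delta_\varphi(g)\le8\eta/(2-\sqrt2)\le14\eta$.
\end{proof}

A small defect also passes to a contraction that loses little weight, and the space of forms is enlarged in the process.

\begin{lemma}\label{lem:row}
Let $V=\langle e\rangle\oplus V'$, let $\psi$ be a $d$-form on $V$, and put $\varphi=(\iota_e\psi)|_{V'}$. Let $E$ be a space of $(d-k)$-forms on $V'$, where $1\le k<d$. If $\omega(\psi)\le\omega(\varphi)+\eta$, then
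$$
\Delta_\varphi(\iota E)\le16\,(\Delta_\psi(E)+\eta).
$$
\end{lemma}

\begin{proof}
Let $x$ be the coordinate along $e$ and put $\psi^\flat=x\wedge\varphi$. Then $\psi-\psi^\flat$ is a form on $V'$. By \eqref{eq:omega} and \eqref{eq:cone}, $\beta(\psi^\flat)-\beta(\psi)\le\eta$.

Write a tuple in $V^{d-1}$ as $v+\xi e$, with $v\in V'^{d-1}$ and $\xi\in\Fq^{d-1}$. It is singular for $\psi$ if and only if $\varphi(v)=0$ and
$$
\psi(v,\cdot)+\sum_i(-1)^{i-1}\xi_i\,\varphi(v_1,\dots,\widehat{v_i},\dots,v_{d-1},\cdot)=0\quad\text{on }V'.
$$
For $\psi^\flat$ the conditions are the same, with the term $\psi(v,\cdot)$ deleted. So for every $v$, the proportion of singular $\xi$ is at least as large for $\psi^\flat$ as for $\psi$. The average excess is at most $\eta$. The values of $E$ depend only on $v$, and therefore
$$
\Delta_{\psi^\flat}(E)\le\Delta_\psi(E)+\eta.
$$

Consider the event that $v+\xi e$ is singular for $\psi^\flat$ and $E$ does not vanish on its span. By Lemma \ref{lem:spread} it has probability at most $4\Delta_{\psi^\flat}(E)$. It is invariant under $GL_{d-1}(\Fq)$, and $\Pr[\xi\ne0]\ge1/2$. So its probability given $\xi=(1,0,\dots,0)$ is at most $8\Delta_{\psi^\flat}(E)$.

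For this $\xi$, the event occurs whenever $(v_2,\dots,v_{d-1})$ is singular for $\varphi$ and $E(v_1,\dots,v_{d-k})\ne0$. If $(\iota E)(v_2,\dots,v_{d-k})\ne0$, the second condition holds for at least half of the vectors $v_1$. Thus $\frac12\Delta_\varphi(\iota E)\le8\Delta_{\psi^\flat}(E)$, as required.
\end{proof}

\section{Lower Bounds for the Defect}

In this section $j\ge2$. We show that a form of small weight admits only few forms of small defect. The first two lemmas deal with forms of degree $j+1$ and $j+2$. The third will reduce the general case to these.

\begin{lemma}\label{lem:star}
Let $\varphi$ be a $(j+1)$-form and $E$ an $s$-dimensional space of linear forms. Then
$$
\beta(\varphi)\le t^{s(j+1)}+(j+1)\Delta_\varphi(E).
$$
\end{lemma}

\begin{proof}
Let $H$ be the common kernel of $E$. The tuples in $H^{j+1}$ contribute at most $t^{s(j+1)}$ to $\EE_v\,\chi(\varphi(v))$. Sort the other tuples by the first index $i$ with $v_i\notin H$. For fixed $v_i$, each of the remaining $j$ entries ranges over $H$ or over $V$. By Lemma \ref{lem:lovett}(ii), the contribution of each $i$ has absolute value at most $\EE_{v_i}\one_{v_i\notin H}\,\beta(\iota_{v_i}\varphi)=\Delta_\varphi(E)$.
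\end{proof}

\begin{lemma}\label{lem:top}
Let $\varphi$ be a $(j+2)$-form and $E$ a space of $2$-forms. Suppose that restriction to some $3$-dimensional subspace $T$ maps $E$ onto $\bigwedge^2T^*$. Then
$$
\beta(\varphi)\le t^{j+2}+\binom{j+2}2\Delta_\varphi(E).
$$
\end{lemma}

\begin{proof}
We may assume that $\dim E=3$. For $v\in V$, let $H(v)$ be the common kernel of the linear forms $\iota_vg$ with $g\in E$, and let $\rho(v)$ be its codimension. The set $Z=\{v:\rho(v)=0\}$ is a subspace with $Z\cap T=0$. Let $\theta$ be the proportion of cosets of $T$ that meet $Z$, so that $\Pr[v\in Z]=\theta t^3$.

We first bound the number of $v$ with $\rho(v)=1$. For $z\in T$, let $g_z\in E$ be the form whose restriction to $T$ is $\det(\cdot,\cdot,z)$. The bilinear form $B_v(y,z)=g_z(v,y)$ on $T$ has rank at most $\rho(v)$. For $x\in T$ we have $B_{v+x}=B_v+\det(x,\cdot,\cdot)$. So on a coset of $T$ the forms $B_v$ are distinct and have the same quadratic form $Q(y)=B_v(y,y)$.

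A bilinear form $\lambda\otimes\mu$ of rank one has $Q=\lambda\mu\ne0$. By unique factorization, the only other form of rank at most one with this $Q$ is $\mu\otimes\lambda$. Hence a coset contains at most two points with $\rho=1$. It contains none if it meets $Z$, since then $Q=0$. It follows that, for $p\ge0$,
\begin{equation}\label{eq:rho}
\EE_v\,\one_{v\notin Z}\,t^{p\rho(v)}\le t^{2p}+2(1-\theta)t^{3+p}.
\end{equation}

Call $(v_1,\dots,v_{j+2})$ \emph{tame} if all its entries lie in $Z$, or if all the entries that follow the first entry $v_i\notin Z$ lie in $H(v_i)$. Sort the other tuples by this $i$ and by the first $i'>i$ with $v_{i'}\notin H(v_i)$. For fixed $v_i$ and $v_{i'}$ we have $E(v_i,v_{i'})\ne0$, and each of the remaining $j$ entries ranges over $Z$, $H(v_i)$ or $V$. By Lemma \ref{lem:lovett}(ii), each pair $(i,i')$ contributes at most $\Delta_\varphi(E)$ to $\beta(\varphi)$ in absolute value.

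By \eqref{eq:rho}, the proportion of tame tuples is at most
\begin{align*}
&(\theta t^3)^{j+2}+\sum_{i=1}^{j+2}(\theta t^3)^{i-1}\bigl(t^{2(j+2-i)}+2(1-\theta)t^{j+5-i}\bigr)\\
&\qquad\le\frac{t^{2j+2}}{1-t}+2t^{j+4}\,\frac{1-\theta}{1-\theta t^2}\ \le\ t^{j+2}(2t^j+2t^2)\ \le\ t^{j+2}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $E$ be a nonzero space of $p$-forms, with $p\ge1$. At least one of the following holds.
\begin{enumerate}
\item[(a)] There is $u\in V^{p-1}$ with $\dim\iota_uE=\dim E$.
\item[(b)] We have $p\ge2$, and there are $u\in V^{p-2}$ and a $3$-dimensional subspace $T$ such that $\iota_uE$ restricts onto $\bigwedge^2T^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $p=1$ is trivial. Let $p\ge2$ and assume that (b) fails. Let $\ev:\bigwedge^pV\to E^*$ be the evaluation map. We identify a subspace with the product of a basis, which is defined up to a scalar. For a $(p-1)$-dimensional subspace $z$, put $S(z)=\ev(z\wedge V)$. Statement (a) says that $S(z)=E^*$ for some $z$. For a $p$-dimensional subspace $L$ with $\ev(L)\ne0$, let $M(L)$ be the sum of the $S(z)$ over the hyperplanes $z$ of $L$.

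\medskip\noindent
\textbf{Claim:} $L$ has a basis $v_1,\dots,v_p$ such that $S(z)=M(L)$ for each of the $p$ coordinate hyperplanes $z$ of $L$.

The nonzero elements of $\bigwedge^{p-1}L$ represent the hyperplanes of $L$, and each $S(z)$ contains $\ev(L)$. Consider the bilinear map
$$
B:\textstyle\bigwedge^{p-1}L\times V\to M(L)/\langle\ev(L)\rangle,\qquad B(z,y)=\ev(z\wedge y).
$$
Each map $B(\cdot,y)$ has rank at most one. Otherwise there would be hyperplanes $u\wedge y_1$ and $u\wedge y_2$ of $L$ for which $\ev(u\wedge y_1\wedge y_2)$, $\ev(u\wedge y_1\wedge y)$ and $\ev(u\wedge y_2\wedge y)$ are independent. Then (b) would hold with $T=\langle y_1,y_2,y\rangle$.

In a linear space of maps of rank at most one, the nonzero members have a common image or a common kernel. In either case $B(z,\cdot)$ is onto for all $z$ outside some proper subspace. The complement of a proper subspace contains a basis, and a basis of $\bigwedge^{p-1}L$ gives the coordinate hyperplanes of a basis of $L$. This proves the claim.

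\medskip
Let $M$ be a space $M(L)$ of the largest dimension, and let $\mathcal C$ be the set of all $L$ with $\ev(L)\ne0$ and $M(L)=M$. By the claim it is enough to prove that $M=E^*$. Suppose that some $g\ne0$ in $E$ is annihilated by $M$. Choose $L\in\mathcal C$ and a subspace $L_1$ with $g(L_1)\ne0$ so that $i=p-\dim(L\cap L_1)$ is as small as possible. Then $i\ge1$, because $\ev(L)\in M$.

Take a basis of $L$ as in the claim, and expand a basis of $L\cap L_1$ in it. After renumbering, we find $y_1,\dots,y_i$ with
$$
g(y_1,\dots,y_i,v_{i+1},\dots,v_p)\ne0.
$$
The vectors $y$ with $\ev(y\wedge v_2\wedge\dots\wedge v_p)\ne0$ form the complement of a proper subspace, so they span $V$. We may therefore take $y_1$ to be one of them. Put $L'=\langle y_1,v_2,\dots,v_p\rangle$. Then $M(L')\supseteq S(v_2\wedge\dots\wedge v_p)=M$, so $L'\in\mathcal C$. But $L'$ meets $\langle y_1,\dots,y_i,v_{i+1},\dots,v_p\rangle$ in dimension at least $p-i+1$. This contradicts the choice of $i$.
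\end{proof}

We can now prove the main result of this section. The point is that $\gamma$ does not depend on the degree or on the number of variables.

\begin{proposition}\label{prop:defect}
Let $j\ge2$, $c\ge0$ and $w<\tau(j,c+1)$. There is $\gamma>0$, depending only on $q,j,c,w$, with the following property. If $f$ is a $d$-form with $\omega(f)\le w$, then $\Delta_f(E)\ge\gamma$ in each of these cases:
\begin{enumerate}
\item[(i)] $E$ is nonzero and has codegree $j+1$;
\item[(ii)] $d>j$, and $E$ has codegree $j$ and dimension greater than $c$;
\item[(iii)] $d\ge j+3$ and $E=\iota^ag$, where $g$ is a nonzero $(d-k+a)$-form, $a\ge2$, $k\ge2$ and $a+k=j+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\varepsilon=(\tau(j,c+1)-w)/2$. Let $\varphi$ be $f$ or a contraction of $f$, of degree $d'\ge1$. By Lemma \ref{lem:minor} and \eqref{eq:omega}, $\beta(\varphi)\ge1-\tau(j,c+1)/\omega_{d'}+\varepsilon$. Since $\tau(j,c+1)<\omega_{j+1}$, this gives
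\begin{equation}\label{eq:three}
\beta(\varphi)-\varepsilon\ \ge\
\begin{cases}
t^{(c+1)(j+1)}&\text{if }d'=j+1,\\
t^{j+2}&\text{if }d'=j+2,\\
t^{j+2}(1+t-t^{j+3})&\text{if }d'\ge j+3.
\end{cases}
\end{equation}

\medskip\noindent
\textbf{Case (i).} Every contraction in the definition of $\Delta_f(E)$ has bias at least $\varepsilon$. By Lemma \ref{lem:minor}(i), $\Delta_f(E)\ge\varepsilon/4$.

\medskip\noindent
\textbf{Case (ii).} We may assume that $E$ has dimension $s=c+1$. Let $p=d-j$ be the degree of its members. Suppose first that $p>s+1$, and contract with a random $u\in V^{p-s-1}$. By Lemma \ref{lem:minor}(ii), $\iota_u$ is injective on $E$ with probability at least $1-q^st^{s+1}\ge1/2$. By \eqref{eq:average}, one such $u$ has $\Delta_{\iota_uf}(\iota_uE)\le2\Delta_f(E)$. At the cost of a factor $2$, we may thus assume that $1\le p\le s+1$.

Apply Lemma \ref{lem:dichotomy}. Whichever of (a) and (b) holds, it is witnessed by the nonvanishing of a determinant of size $s$ or $3$, respectively. This determinant is a polynomial in $u$ of degree at most $s(p-1)$ or $3(p-2)$, and both numbers are at most $s^2$. A polynomial of degree at most $s^2$ over $\Fq$ that is nonzero at some point is nonzero at a proportion at least $q^{-s^2}$ of all points, by the minimum distance of Reed--Muller codes. So by \eqref{eq:average} we can choose $u$ as in (a) or (b) with
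$$
\Delta_{\iota_uf}(\iota_uE)\le q^{s^2}\Delta_f(E).
$$
In case (a) we compare Lemma \ref{lem:star} with the first line of \eqref{eq:three}. In case (b) we compare Lemma \ref{lem:top} with the second line. Both give $\binom{j+2}2\Delta_{\iota_uf}(\iota_uE)\ge\varepsilon$.

\medskip\noindent
\textbf{Case (iii).} By Lemma \ref{lem:spread}, $\beta(f)\le4\Delta_f(E)+P$, where $P$ is the probability that $E$ vanishes on the span of $d-1$ random vectors. Let the leading monomial of $g$ have index set $I$, so that $|I|=d-k+a$. Contracting $g$ with $a$ of the basis vectors indexed by $I$, we see that every monomial of degree $d-k$ with indices in $I$ is the leading monomial of a member of $E$.

By Lemma \ref{lem:leading}, $P$ is at most the probability that a random linear map $\Fq^{d-1}\to\Fq^{d-k+a}$ has rank less than $d-k$. Such a map has a kernel of dimension at least $k$. There are at most $q^{k(d-1-k)}/\pi_k$ subspaces of dimension $k$, and each lies in the kernel with probability $t^{k(d-k+a)}$. Therefore
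$$
P\le\frac{t^{k(a+1)}}{\pi_k}=t^{j+2}\cdot\frac{t^{a(k-1)-1}}{\pi_k}.
$$
If $k\ge3$, the last fraction is at most $4t^3<1$. If $k=2$, it is at most $t/\pi_2$, which equals $4/3$ for $q=2$ and is less than $1$ for $q\ge3$. In every case it is less than $1+t-t^{j+3}$. The third line of \eqref{eq:three} now gives $\Delta_f(E)\ge\varepsilon/4$.
\end{proof}

\section{The Weight Distribution of $C(\ell,m)$}

We first divide the coefficients of a codeword into blocks. Let $1\le h\le m-\ell$ and $b=\min(\ell,h)$. Split a basis of $V$ into a set $\cR$ of $\ell-b$ vectors, a basis of a subspace $V_0$ of dimension $b+h$, and a set $\cS$ of $m-\ell-h$ vectors. Let $f$ be an $\ell$-form, and let $R\subseteq\cR$ and $S\subseteq\cS$.

The \emph{block} $(R,S)$ of $f$ consists of the coefficients of those monomials that omit exactly the indices $R$ from $\cR$ and contain exactly the indices $S$ from $\cS$. Its \emph{order} is $|R|+|S|$. Every coefficient lies in one block, and a block has at most $4^h$ coefficients.

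Let $f^{R,S}$ be the minor obtained by contracting $f$ with $\cR\setminus R$ and restricting to $\langle R\rangle\oplus V_0\oplus\langle S\rangle$. It has degree $b+|R|$, and it is made up of the blocks $(R',S')$ with $R'\subseteq R$ and $S'\subseteq S$. We say that these blocks, other than $(R,S)$ itself, lie \emph{below} $(R,S)$. If $f$ and $f'$ agree in all the blocks below $(R,S)$, then
\begin{equation}\label{eq:difference}
f^{R,S}-f'^{R,S}=g\wedge x_S.
\end{equation}
Here $x_S$ is the product of the coordinates in $S$, and $g$ is a form on $V_0$ whose coefficients are, up to signs, the differences in the block $(R,S)$.

Put $\eta=16t^h$ and
$$
\cG=\{f:\ \omega(f)\le w,\ \ \omega(f)-\omega(f^{\emptyset,\emptyset})\le\eta\}.
$$
By Lemma \ref{lem:base}, $N(w)\le2|\cG|$. By Lemma \ref{lem:minor}, for $f\in\cG$ the numbers $\omega(f^{R,S})$ are at most $w$, and any two of them differ by at most $\eta$.

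\begin{theorem}\label{thm:upper}
Let $j\ge2$, $c\ge0$ and $w<\tau(j,c+1)$. There is a constant $K$, depending only on $q,j,c,w$, such that for $j<\ell\le m/2$,
$$
\log_qN(w)\le c\binom{m-\ell}j+K\ell m^{j-1}.
$$
\end{theorem}

\begin{proof}
Take $\gamma$ from Proposition \ref{prop:defect}. Fix $h\ge j+c+3$ so large that $\eta=16t^h$ satisfies
$$
14(c+1)\,32^j\,\eta<\gamma.
$$
If $m-\ell<h$, then $m<2h$ and the bound holds for a suitable $K$. So assume that $h\le m-\ell$, and use the notation above.

\medskip\noindent
\textbf{Claim 1:} If $f,f'\in\cG$ agree below a block $(R,S)$ of order greater than $j$, then they agree in that block.

Suppose that they do not. Choose $R_0\subseteq R$ and $S_0\subseteq S$ of sizes $a$ and $k$ with $a+k=j+1$. Put
$$
V_1=\langle R\setminus R_0\rangle\oplus V_0\oplus\langle S\setminus S_0\rangle,\qquad\varphi=f^{R\setminus R_0,\,S\setminus S_0}.
$$
Then $\varphi$ is a form on $V_1$, of some degree $d\ge b$. By \eqref{eq:difference}, $f^{R,S}-f'^{R,S}=g_1\wedge x_{S_0}$, where $g_1$ is a nonzero $(d-k+a)$-form on $V_1$.

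Assume first that $k\ge2$. By Lemma \ref{lem:column}, the defect of $g_1$ with respect to $f^{R,S\setminus S_0}$ is at most $14\eta$. Apply Lemma \ref{lem:row} once for each vector of $R_0$. This is allowed, because $a\ge1$ forces $\cR\ne\emptyset$, and then $d\ge b=h>k$. We obtain
$$
\Delta_\varphi(\iota^ag_1)\le14\cdot32^a\,\eta<\gamma,
$$
where $\iota^ag_1$ has codegree $k$. Each value of $a$ contradicts Proposition \ref{prop:defect}.
\begin{itemize}
\item If $a=0$, then $k=j+1$, and case (i) applies.
\item If $a=1$, then $k=j$. The radical of a nonzero $p$-form has codimension at least $p$, so $\dim\iota g_1\ge d-j+1>c$. Case (ii) applies.
\item If $a\ge2$, then $d\ge h\ge j+3$, and case (iii) applies.
\end{itemize}

Now assume that $k\le1$. Then $a\ge2$, so $b=h$. Pass to the dual forms $f^*$ and $f'^*$. This exchanges the roles of $\cR$ and $\cS$ and takes the block $(R,S)$ to the block $(S,R)$. It preserves the normalized weights of all minors, and the dual of $f^{\emptyset,\emptyset}$ again has degree $h$. The argument just given did not use the inequality $\ell\le m/2$. It therefore applies to the dual forms, with $a$ and $k$ exchanged. This proves Claim 1.

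\medskip\noindent
\textbf{Claim 2:} Let $|S|=j$. Among the members of $\cG$ with prescribed blocks below $(\emptyset,S)$, the block $(\emptyset,S)$ takes at most $q^c$ values.

These members have a common minor $\varphi=f^{\emptyset,\emptyset}$, of degree $b>j$. By \eqref{eq:difference} and Lemma \ref{lem:column}, the difference $g$ of any two values of the block satisfies $\Delta_\varphi(g)\le14\eta$. If $c+1$ such differences were linearly independent, their span would have defect at most $14(c+1)\eta<\gamma$. This contradicts Proposition \ref{prop:defect}(ii). So the values lie in an affine space of dimension at most $c$, and Claim 2 follows.

\medskip
We count the members of $\cG$ by choosing their blocks in increasing order. By Claim 1, there is at most one choice for each block of order greater than $j$. By Claim 2, there are at most $q^c$ choices for each block $(\emptyset,S)$ with $|S|=j$, and there are at most $\binom{m-\ell}j$ such blocks. The remaining blocks have $|R|+|S|\le j$ and $|S|<j$. Their number is at most $(j+1)^2\ell m^{j-1}$, and each has at most $4^h$ coefficients. Hence
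$$
\log_qN(w)\le1+c\binom{m-\ell}j+4^h(j+1)^2\ell m^{j-1}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $w\ge\omega_2$, the integers $j$ and $c$ are determined by $q$ and $w$. The upper bound is Theorem \ref{thm:upper}, and the lower bound follows from Lemma \ref{lem:lower}. For $1\le w<\omega_2=\tau(2,1)$, we use Theorem \ref{thm:upper} with $j=2$ and $c=0$, and note that $\ell m\le2\delta$. The lower bound holds because there are at least $q^\delta$ decomposable forms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moderate}]
All implied constants depend only on $\ell$. Put $w=(1-t^s)\omega_\ell$, so that $\omega(f)\le w$ if and only if $\beta(f)\ge t^s$. Lemma \ref{lem:lower}, with $j=\ell-1$ and $c=\lfloor s/\ell\rfloor$, gives the lower bound.

For the upper bound put $c=\lfloor(s+1)/\ell\rfloor$, so that $t^{\ell(c+1)}\le t^s/2$. Let $h\ge\ell$ be the least integer for which $\eta=16t^h$ satisfies $14\ell(c+1)\eta<t^s/2$. Then $h=O(s+1)$. If $h>m-\ell$, then $\binom m\ell$ is absorbed by the error term. Otherwise we use the blocks defined above, now with $\cR=\emptyset$. For $f\in\cG$, the minor $\varphi=f^{\emptyset,\emptyset}$ has $\beta(\varphi)\ge t^s$.

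A block with $|S|=\ell$ is a single coefficient. Two different values of it, with the same blocks below, would give $\beta(\varphi)=\Delta_\varphi(1)\le14\eta$ by Lemma \ref{lem:column}. This is false, so such a block is determined by the blocks below it.

A block with $|S|=\ell-1$ is a linear form on $V_0$. Suppose that its values, with the same blocks below, have $c+1$ independent differences. Then Lemmas \ref{lem:column} and \ref{lem:star} give
$$
\beta(\varphi)\le t^{\ell(c+1)}+14\ell(c+1)\eta<t^s,
$$
which is again false. So there are at most $q^c$ choices for such a block.

The other coefficients belong to monomials with at least two indices in $V_0$. Therefore
$$
\log_qN(w)\le1+c\binom m{\ell-1}+\binom{\ell+h}2\binom m{\ell-2},
$$
and the theorem follows.
\end{proof}

\section{Higher Weights and List Size of Grassmann Codes}

Recall that the higher weight $d_r$ is the smallest size of the support of an $r$-dimensional subcode. The average weight of the words of a subcode is $1-t$ times the size of its support. This allows us to read off higher weights from the weight distribution.

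\begin{corollary}\label{cor:ghw}
Fix $q$, an integer $j\ge2$, and a real number $\lambda>0$ that is not an integer. Let $m\to\infty$ with $j<\ell=o(m)$ and $r\sim\lambda\binom mj$. Then
$$
\frac{d_r(C(\ell,m))}{q^\delta}\ \longrightarrow\ \frac{1-q^{-\lceil\lambda\rceil(j+1)}}{(1-q^{-1})(1-q^{-2})\cdots(1-q^{-(j+1)})}.
$$
\end{corollary}

\begin{proof}
Put $c=\lceil\lambda\rceil$. The claimed limit is $\tau(j,c)/(1-t)$. For large $m$, the subcode of Lemma \ref{lem:lower} has dimension at least $r$, so $(1-t)d_r\le\tau(j,c)q^\delta$.

Fix a small $\varepsilon>0$, and suppose that $(1-t)d_r\le(\tau(j,c)-2\varepsilon)q^\delta$. Take an $r$-dimensional subcode with support of size $d_r$. By Markov's inequality, a proportion at least $\varepsilon/2$ of its words have normalized weight at most $\tau(j,c)-\varepsilon$. Theorem \ref{thm:upper}, with $c-1$ in place of $c$, then gives $r\le(c-1)\binom{m-\ell}j+O(\ell m^{j-1})$. This fails for large $m$, because $\lambda>c-1$.
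\end{proof}

The passage from the weight distribution to the list size uses the Johnson bound, as in the deletion argument of Gopalan, Klivans and Zuckerman \cite{GKZ}.

\begin{corollary}\label{cor:list}
Let $0<\varepsilon<1-1/q$, and let $j\ge2$ be the least integer with $q^{j+1}\ge2/\varepsilon^2$. There is a constant $K$, depending only on $q$ and $\varepsilon$, such that for all $\ell\le m/2$, every Hamming ball of radius $(1-1/q-\varepsilon)n$ contains at most $q^{Km^j}$ words of $C(\ell,m)$.
\end{corollary}

\begin{proof}
If $\ell\le j$, the dimension of the code is at most $m^j$. So let $\ell>j$. Send the elements of $\Fq$ to the vertices of a regular simplex centred at the origin. After scaling, this takes words to unit vectors, and two words at distance $D$ have inner product $1-D/((1-t)n)$. Each word in the ball has inner product at least $\varepsilon$ with the centre.

Choose a maximal set of codewords in the ball with pairwise inner products at most $\varepsilon^2/2$, and let $M$ be its size. The squared length of their sum is at least $M^2\varepsilon^2$ and at most $M+M^2\varepsilon^2/2$. Thus $M\le2/\varepsilon^2$. By maximality, each codeword in the ball differs from a chosen one by a codeword of weight less than $(1-\varepsilon^2/2)(1-t)n$.

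Put $\omega_\infty=\lim_d\omega_d$ and $w=(1-\varepsilon^2/2)\omega_\infty$. Since $(1-t)n\le\omega_\infty q^\delta$, the ball contains at most $2N(w)/\varepsilon^2$ codewords. Moreover $\omega_{j+1}>(1-t^{j+1})\omega_\infty\ge w$, so Theorem \ref{thm:upper} applies for some $c$.
\end{proof}

As $\log_qn\ge m/2$, this bound is quasi-polynomial in the length.

\begin{remark}
Two questions remain open. When $\ell$ is proportional to $m$, Theorem \ref{thm:main} gives the order of $\log_qN(w)$ but not its leading constant. We expect that for $j\ge3$ the error term can be reduced to $O(m^{j-1})$. Also, Theorem \ref{thm:moderate} gives no asymptotic formula when $s$ is proportional to $m$, that is, for weights exponentially close to the average.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ASW} E. Abbe, A. Shpilka and A. Wigderson, Reed--Muller codes for random erasures and errors, \emph{IEEE Trans. Inform. Theory} 61 (2015), 5229--5252.

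\bibitem{BL} A. Bhowmick and S. Lovett, List decoding Reed--Muller codes over small fields, arXiv:1407.3433.

\bibitem{CY} Q. Chen and K. Ye, Partition rank and analytic rank over finite field, arXiv:2611.30721.

\bibitem{DD} M. Datta and T. Dutta, The second minimum weight of Grassmann codes, preprint, 2026.

\bibitem{DE} J. Draisma and R. H. Eggermont, Pl\"ucker varieties and higher secants of Sato's Grassmannian, \emph{J. Reine Angew. Math.} 737 (2018), 189--215.

\bibitem{GJPP} S. R. Ghorpade, T. Johnsen, A. R. Patil and H. K. Pillai, Higher weights of Grassmann codes in terms of properties of Schubert unions, arXiv:1105.0087.

\bibitem{GPP} S. R. Ghorpade, A. R. Patil and H. K. Pillai, Decomposable subspaces, linear sections of Grassmann varieties, and higher weights of Grassmann codes, \emph{Finite Fields Appl.} 15 (2009), 54--68.

\bibitem{GKZ} P. Gopalan, A. R. Klivans and D. Zuckerman, List-decoding Reed--Muller codes over small fields, \emph{Proc. 40th ACM Symposium on Theory of Computing} (2008), 265--274.

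\bibitem{HJR} J. P. Hansen, T. Johnsen and K. Ranestad, Schubert unions in Grassmann varieties, \emph{Finite Fields Appl.} 13 (2007), 738--750.

\bibitem{KP} K. V. Kaipa and H. K. Pillai, Weight spectrum of codes associated with the Grassmannian $G(3,7)$, \emph{IEEE Trans. Inform. Theory} 59 (2013), 986--993.

\bibitem{KLP} T. Kaufman, S. Lovett and E. Porat, Weight distribution and list-decoding size of Reed--Muller codes, \emph{IEEE Trans. Inform. Theory} 58 (2012), 2689--2696.

\bibitem{KS} M. Khaneja and P. Singh, Minimum Schubert codewords and second-minimum Grassmann codewords, arXiv:2609.04916.

\bibitem{LM} A. Lampert and G. Moshkovitz, Slice rank and partition rank of the determinant, arXiv:2509.06294.

\bibitem{Lovett} S. Lovett, The analytic rank of tensors and its applications, \emph{Discrete Analysis} 2019:7.

\bibitem{Nogin1} D. Yu. Nogin, Codes associated to Grassmannians, in \emph{Arithmetic, Geometry and Coding Theory (Luminy, 1993)}, de Gruyter, Berlin, 1996, 145--154.

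\bibitem{Nogin2} D. Yu. Nogin, The spectrum of codes associated with the Grassmannian variety $G(3,6)$, \emph{Problems Inform. Transmission} 33 (1997), 114--123.

\bibitem{Ryan} C. T. Ryan, An application of Grassmannian varieties to coding theory, \emph{Congr. Numer.} 57 (1987), 257--271.

\bibitem{SS} O. Sberlo and A. Shpilka, On the performance of Reed--Muller codes with respect to random errors and erasures, arXiv:1811.12447.

\end{thebibliography}

\end{document}
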